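\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\setR}{\mathbb{R}}
\newcommand{\slaz}{\setminus\{0\}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Periodic warped products and Schur's lemma]
{Periodic warped products and Schur's lemma for Einstein--Finsler
metrics on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive compatibility conditions for the Einstein equation of a
Finsler warped product over a circle, and we solve them. We show
that such an Einstein metric, in dimension $n\ge 3$, is a Ricci-flat
Berwald metric, so that Schur's lemma holds for it. If the metric is
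required to be regular only near the direction of the circle, the
Ricci curvature still vanishes for $n\neq 5$. For $n=5$ there is
exactly one family of exceptions, which depends on an arbitrary
periodic function. It gives Einstein metrics with non-constant Ricci
curvature on the $5$-torus that are strongly convex outside a single
ray in each tangent space. Schur's lemma for arbitrary regular
metrics on closed manifolds is not decided here.
\end{abstract}

\maketitle

\section{Introduction}

A Finsler metric $F$ on an $n$-dimensional manifold $M$ is called
Einstein if its Ricci curvature does not depend on the direction,
\begin{equation}
\Ric(x,y)=(n-1)K(x)F^2(x,y). \label{einstein}
\end{equation}
For a Riemannian metric and $n\ge 3$, Schur's lemma says that $K$ is
constant. Is the same true for a Finsler metric on a closed
manifold? For a discussion of the Finslerian Schur problem, see Bao
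and Robles \cite{bao04}. The lemma was proved for Randers metrics by
Robles \cite{robles03}, and for weakly Landsberg metrics by
Villase\~nor \cite{villasenor23}. For Berwald metrics, see Deng,
Kert\'esz and Yan \cite{deng15}, and for a recent result that uses
the vanishing of the $\chi$-curvature, see \cite{ricci26}. In each
of these works, the hypothesis either fixes the algebraic form of
the norm or asks that some non-Riemannian curvature vanishes.

In this paper we make neither assumption. We consider metrics of the
form
\begin{equation}
F=f\left(r,y^0,|y|\right) \label{warped}
\end{equation}
on $\setR\times N$, where $N$ is a Riemannian manifold and $f$ is an
arbitrary function, periodic in $r$. These metrics descend to
$S^1\times N$. Einstein metrics of warped type have been studied
locally by Chen, Shen and Zhao \cite{chen18}, and by Mar\c{c}al and
Shen \cite{marcal23}, who wrote down the field equations and found
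special solutions. In Theorem \ref{thm:regular} we determine all the
periodic solutions: they are Ricci-flat Berwald metrics. In Corollary
\ref{cor:ab} we deduce Schur's lemma for every general
$(\alpha,\beta)$-metric on a closed manifold whose $1$-form is
closed, conformal and nowhere zero.

The reason behind this result depends on the dimension. In Theorem
\ref{thm:axial} we assume only that $F$ is defined and Einstein on a
cone around $\partial/\partial r$. For $n\neq5$ this already gives
$K=0$. For $n=5$, a solution with $K\not\equiv0$ has to be a Randers
metric $\alpha+\beta$ with $\|\beta\|_\alpha=1$. In Theorem
\ref{thm:example} we show that all these metrics are Einstein.
Consequently, Schur's lemma fails on closed $5$-manifolds as soon as
the metric is allowed to degenerate along one ray, and the condition
$\|\beta\|_\alpha<1$ in the theorem of Robles cannot be weakened to
$\|\beta\|_\alpha\le1$.

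Our results fall short of a full answer to the question above. The
counterexamples are not regular Finsler metrics, and the positive
result concerns only the metrics \eqref{warped}. See Section
\ref{sec:further} for what remains.

The main tool is a family of closed $1$-forms of unit length, indexed
by the Clairaut constant $c$. In Section \ref{sec:warped} we use it
to write \eqref{einstein} as a Riccati equation on the circle, one
for each $c$. In Section \ref{sec:compatibility} we differentiate
this equation with respect to $c$. Periodicity then imposes an
integral condition, and we solve the resulting overdetermined system.

\section{Preliminaries} \label{sec:prelim}

All manifolds are connected, and all objects are $C^\infty$-smooth
where defined. A \emph{regular Finsler metric} on $M$ is a positive,
positively $1$-homogeneous function $F$ on $TM\slaz$ for which
$g_{ij}=\frac12\partial^2F^2/\partial y^i\partial y^j$ is positive
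definite. We will also consider functions that have these properties
only on an open cone in $TM\slaz$. We do not assume that $F$ is
reversible. The dual norm on $T^*M$ is denoted by $H$.

\subsection{Ricci curvature}
Let $S$ be the geodesic spray of $F$. The \emph{Ricci curvature}
$\Ric$ is the trace of the Jacobi endomorphism of $S$, see
\cite[Section 3]{bucataru09}. It is a $2$-homogeneous function.

Suppose that $\theta$ is a closed $1$-form, defined on an open subset
of $M$, such that $H(\theta)=1$. The Legendre transform of $\theta$
is a unit vector field $\mathcal Y$ whose integral curves are
geodesics. They are also geodesics of the Riemannian metric
$g_{\mathcal Y}=g_{ij}(x,\mathcal Y)dx^idx^j$, and the two metrics
have the same Ricci curvature in the direction $\mathcal Y$,
\cite[Chapter 6]{shen01a}. Let
$U=\frac12g_{\mathcal Y}^{-1}\mathcal L_{\mathcal Y}g_{\mathcal Y}$
be the shape operator of the hypersurfaces $\theta=0$. The trace of
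the Riccati equation for $g_{\mathcal Y}$ gives
\begin{equation}
\Ric(\mathcal Y)=-\mathcal Y(\tr U)-\tr U^2. \label{riccati}
\end{equation}

\subsection{Projective changes}
Let $\alpha$ be a Riemannian norm with spray $S$, and let $\beta$ be
a closed $1$-form on $M$. The function $F=\alpha+\beta$ satisfies the
Euler--Lagrange equations along $S$. Hence, where $F>0$, it has the
same oriented geodesics as $\alpha$. For this criterion of projective
metrizability, see \cite[Section 5]{bucataru09}. The Ricci curvatures
of the two metrics are related by \cite{shen01b}
\begin{equation}
\Ric_F=\Ric_\alpha+(n-1)\left(\Pi^2-S(\Pi)\right),\qquad
\Pi=\frac{S(F)}{2F}. \label{projective}
\end{equation}

\section{Periodic warped metrics} \label{sec:warped}

In this section we describe a warped metric by a function of two
variables, and we express the Einstein equation in terms of this
function. From now on $(N,g_N)$ is a Riemannian manifold of dimension
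$m\ge2$, and $n=m+1$. Tangent vectors to $\setR\times N$ are written
as $(y^0,y)$ and covectors as $(p,\xi)$.

\subsection{The generating function}

\begin{definition}
A \emph{periodic warped metric} is a Finsler metric of the form
\eqref{warped}, where $f$ has period $1$ in $r$. It is called
\emph{regular} if it is a regular Finsler metric on $\setR\times N$.
It is called \emph{axial} if it is only assumed to be defined on a
periodic conic neighbourhood of $\partial/\partial r$.
\end{definition}

By rotational symmetry, the Legendre transform of
$\partial/\partial r$ is a positive multiple of $dr$. Near it, the
unit covectors form a graph
\[
p=P(r,c),\qquad c=|\xi|<c_0 ,
\]
for some $c_0>0$. The function $P$ is periodic in $r$, it is smooth
and even in $c$, and it satisfies $P(r,0)>0$ and $P_{cc}<0$. We call
$P$ the \emph{generating function} of $F$.

For a regular metric, let $c_*(r)$ be the maximum of $c$ on the
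strongly convex curve $H(r,p,c)=1$. In this case we take
\begin{equation}
c_0=\min_r c_*(r), \label{c0}
\end{equation}
and $P(r,c)$ is the larger of the two solutions $p$ of $H(r,p,c)=1$.

We introduce the functions
\begin{equation}
\tau=P-cP_c,\qquad \rho^2=-\frac{\tau}{P_{cc}},\qquad
w^2=-\frac{c\tau}{P_c}. \label{rhow}
\end{equation}
Since $\tau_c=-cP_{cc}$, the function $\tau$ is positive. Hence
$\rho$ and $w$ can be taken positive. All three functions are smooth
and even in $c$, and $\rho=w$ at $c=0$. Differentiating $H(r,P,c)=1$
and using Euler's theorem, we obtain
\begin{equation}
H_p=\frac1\tau,\qquad H_c=\frac{c}{w^2}. \label{hphc}
\end{equation}
Therefore, $dt=\tau\,dr$ is the arc length along the geodesics with
Clairaut constant $c$. For a periodic function $\varphi(r,c)$ we
write
\[
\dot\varphi=\frac1\tau\frac{\partial\varphi}{\partial r},\qquad
\oint\varphi\,dt=\int_0^1\varphi\,\tau\,dr ,
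\]
so that $\oint\dot\varphi\,dt=0$. Finally, we set
\[
\lambda=\frac{\dot\rho}{\rho},\qquad \mu=\frac{\dot w}{w}.
\]

\subsection{The Einstein equation}

\begin{prop} \label{prop:ricci}
The Ricci curvature of $F$, at the unit vector dual to $(P(r,c),\xi)$,
where $0<c=|\xi|<c_0$, is
\begin{equation}
\Ric=-(\dot\lambda+\lambda^2)-(m-1)(\dot\mu+\mu^2)
+\frac{c^2}{w^4}\Ric_N(\xi/c). \label{ricci}
\end{equation}
\end{prop}

\begin{proof}
Let $\xi\in T^*_{x_0}N$. Near $x_0$, choose a function $\varrho$ on
$N$ such that $|d\varrho|=1$, and such that $c\,d\varrho=\xi$ and
$\operatorname{Hess}\varrho=0$ at $x_0$. The signed distance from the
hypersurface $\exp_{x_0}(\ker\xi)$ has these properties. In adapted
coordinates $(\varrho,z)$ we have $g_N=d\varrho^2+g_\varrho$.

The $1$-form $\theta=P(r,c)\,dr+c\,d\varrho$ is closed and has unit
length. By \eqref{hphc}, its Legendre transform is
\[
\mathcal Y=\frac1\tau\frac{\partial}{\partial r}
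+\frac{c}{w^2}\frac{\partial}{\partial\varrho}.
\]
The Hessian of $H^2/2$ at $\theta$ is block diagonal, and on the
covectors $dz$ it equals $H_c/c=w^{-2}$ times the cometric of $N$. It
follows that $g_{\mathcal Y}=g'+w^2g_\varrho$, where $g'$ is a metric
in the variables $(r,\varrho)$ whose coefficients depend only on $r$.

The covector $P_c\,dr+d\varrho$ annihilates $\mathcal Y$ and takes
the value $1$ on $\partial/\partial\varrho$. Its squared length is
$-P_{cc}H_p=\rho^{-2}$, as one sees by differentiating $H(r,P,c)=1$
twice. Hence the vector field $\partial/\partial\varrho-c\mathcal Y$,
which is orthogonal to $\mathcal Y$ and commutes with it, has length
$\rho$. The shape operator is therefore
\[
U=\lambda\oplus\left(\mu\operatorname{Id}
+\frac{c}{w^2}\operatorname{Hess}\varrho\right),
\]
where the second block has size $m-1$. At $x_0$ we have
$\operatorname{Hess}\varrho=0$ and
$\partial(\Delta\varrho)/\partial\varrho=-\Ric_N(d\varrho)$. Now
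\eqref{riccati} gives \eqref{ricci}.
\end{proof}

Let us denote by $b(r)$ the common value of $\lambda$ and $\mu$ at
$c=0$, and by $e(r)$ the value of $w^{-2}$ at $c=0$. At $c=0$ we have
$\dot e=-2be$.

Suppose that $F$ is Einstein. Letting $c\to0$ in \eqref{ricci}, we
obtain
\begin{equation}
K=-(\dot b+b^2). \label{Kb}
\end{equation}
In particular, $K$ depends only on $r$. Formula \eqref{ricci} then
shows that $\Ric_N=(m-1)k\,g_N$ for a constant $k$, and that
\begin{equation}
\dot\lambda+\lambda^2+(m-1)\left(\dot\mu+\mu^2-\kappa\right)=-mK(r),
\qquad \kappa=\frac{kc^2}{w^4}. \label{main}
\end{equation}

\section{Compatibility conditions} \label{sec:compatibility}

The right hand side of \eqref{main} does not depend on $c$. In this
section we show that, for periodic metrics, this is possible only if
$K=0$ or $n=5$. We then find all the solutions in the second case.

\subsection{Differentiation with respect to the Clairaut constant}

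We work on an interval $0\le c<c_1\le c_0$ on which $P>0$. Consider
the operator $D=c\,\partial/\partial c$ and the functions
\begin{gather*}
u=\frac{c^2}{\rho^2},\qquad v=\frac{c^2}{w^2}=1-\frac P\tau,\qquad
V=\frac{v}{1-v},\qquad q=\frac uV,\\
\delta=\lambda-\mu,\qquad Z=\frac\delta V-2\mu,\qquad
\ell=D\log\rho .
\end{gather*}
All of them are smooth and even in $c$. As $c\to0$, we have
\begin{equation}
u=c^2e+O(c^4),\quad V=c^2e+O(c^4),\quad q=1+O(c^2),\quad
\delta=O(c^2). \label{orders}
\end{equation}
From \eqref{rhow} it follows that $D\tau=u\tau$ and $DP=-v\tau$.
Hence
\begin{equation}
Dv=v(1+q),\qquad DV=V(1+V)(1+q), \label{DV}
\end{equation}
and for any periodic function $\varphi$,
\begin{equation}
D\dot\varphi=(D\varphi)^{\textstyle\cdot}-u\dot\varphi,\qquad
D\oint\varphi\,dt=\oint(D\varphi+u\varphi)\,dt. \label{commute}
\end{equation}
The definitions of $\lambda$ and $\mu$ give
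\begin{equation}
\dot u=-2\lambda u,\qquad \dot V=-2\mu V(1+V),\qquad
\dot q=-2\delta q+2\mu u. \label{dots}
\end{equation}
We apply \eqref{commute} to $\lambda=(\log\rho)^{\textstyle\cdot}$
and to $\mu=-\frac12(\log v)^{\textstyle\cdot}$, and we obtain
\begin{equation}
D\lambda=\dot\ell-u\lambda,\qquad
D\mu=-\tfrac12\dot q-u\mu=uZ. \label{Dmu}
\end{equation}

\begin{prop} \label{prop:compatibility}
If $F$ is Einstein, then
\begin{equation}
\left(\frac{\dot\ell}{u}-2\lambda+(m-1)(Z-\mu)\right)^{\textstyle\cdot}
=2(m-1)\left(\delta Z+\frac\kappa V\right). \label{star}
\end{equation}
Moreover, $N$ is Ricci-flat, so that $\kappa=0$, and
\begin{equation}
\oint\delta Z\,dt=0. \label{integral}
\end{equation}
\end{prop}

\begin{proof}
Formulae \eqref{commute}, \eqref{dots} and \eqref{Dmu} give
\begin{align*}
D(\dot\lambda+\lambda^2)&=\ddot\ell+2\lambda\dot\ell-2u\dot\lambda
=u\,(\dot\ell/u-2\lambda)^{\textstyle\cdot},\\
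D(\dot\mu+\mu^2)&=(uZ)^{\textstyle\cdot}-u\dot\mu+2\mu uZ
=u\,(\dot Z-\dot\mu-2\delta Z).
\end{align*}
Since $\kappa=kv^2/c^2$, we also have $D\kappa=2q\kappa$. Applying
$D$ to \eqref{main} and dividing by $u$, we obtain \eqref{star}.

Next we integrate \eqref{star} over a period. Since $m\ge2$, this
yields
\[
\oint(\delta Z+\kappa/V)\,dt=0.
\]
As $c\to0$, the integrand tends to $ke$, and $e$ is positive. Hence
$k=0$, and \eqref{integral} follows.
\end{proof}

\subsection{The exceptional dimension}

\begin{prop} \label{prop:dimension}
Suppose that $F$ is Einstein and that $K$ is not identically zero.
Then $m=4$, and $Z=0$ at $c=0$.
\end{prop}

\begin{proof}
Let $Z_0$ be the value of $Z$ at $c=0$. Then
\[
\delta=c^2e\,(Z_0+2b)+O(c^4),
\]
and hence $D\delta/u\to2(Z_0+2b)$ as $c\to0$. By \eqref{Dmu}, we have
$\dot\ell/u=D\delta/u+Z+\lambda$, which tends to $3Z_0+5b$.
Therefore, at $c=0$, equation \eqref{star} states that
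\[
(m+2)Z_0-(m-4)b=C
\]
for a constant $C$.

Since $\delta$ is the derivative of the periodic function
$\log(\rho/w)$, we have $\oint\delta\,dt=0$. It follows that
$\oint e(Z_0+2b)\,dt=0$ at $c=0$. We also have $\oint eb\,dt=0$,
because $\dot e=-2be$. Thus $C=0$, that is,
\[
Z_0=\frac{m-4}{m+2}\,b,\qquad Z_0+2b=\frac{3m}{m+2}\,b .
\]
We now divide \eqref{integral} by $c^2$ and let $c\to0$. The result
is
\[
\frac{3m(m-4)}{(m+2)^2}\oint e\,b^2\,dt=0 .
\]
By \eqref{Kb}, the function $b$ is not identically zero. Hence $m=4$
and $Z_0=0$.
\end{proof}

\subsection{The five-dimensional case}

Proposition \ref{prop:dimension} uses only finitely many derivatives
of $P$ at $c=0$. The next theorem determines $P$ on its whole domain,
without any assumption of analyticity.

\begin{thm} \label{thm:axial}
Let $F$ be an axial periodic warped metric of dimension $n\ge3$. If
$F$ is Einstein, then $N$ is Ricci-flat and one of the following
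holds:
\begin{itemize}
\item[i)] $K=0$;
\item[ii)] $n=5$, and there are positive periodic functions $\nu(r)$
and $a(r)$ such that, for all $c<c_0$,
\begin{equation}
P(r,c)=\nu(r)\left(1+\sqrt{1-c^2/a(r)^2}\right). \label{Pranders}
\end{equation}
\end{itemize}
In case ii), on the cone described by $P$, we have
\[
F=\sqrt{\nu^2(y^0)^2+a^2|y|^2}+\nu y^0 .
\]
\end{thm}

\begin{proof}
We assume that $K$ is not identically zero. By Propositions
\ref{prop:compatibility} and \ref{prop:dimension}, we have
$\kappa=0$, $m=4$ and $Z=O(c^2)$, and $b$ is not identically zero. We
write $\|\varphi\|=\max_r|\varphi(r,c)|$, which is a function of $c$.

\smallskip
\noindent\emph{Step 1: an equation for $Z$.} Define $Y$, $\eta$ and
$\chi$ by
\[
\frac{\dot\ell}{u}=2\lambda+3\mu-3Z+6Y,\qquad \eta=q-1-V,\qquad
\chi=\log\frac{q}{1+V}.
\]
We claim that
\begin{equation}
\dot Y=\delta Z,\qquad \oint uY\,dt=\oint uZ\,dt,\qquad
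\dot\chi=-2VZ. \label{Ychi}
\end{equation}
The first equation is \eqref{star}, and the third follows from
\eqref{dots}. For the second one, note that $\oint\dot\ell\,dt=0$ and
$\oint u\lambda\,dt=0$. Applying $D$ to $\oint\mu\,dt=0$, we also get
$\oint u\mu\,dt=-\oint uZ\,dt$. It remains to multiply the definition
of $Y$ by $u$ and to integrate.

From \eqref{Dmu} we obtain
\begin{equation}
D\delta=u\,(\delta+4\mu-4Z+6Y). \label{Ddelta}
\end{equation}
Next we apply $D$ to $Z=\delta/V-2\mu$. Using \eqref{DV},
\eqref{Dmu}, \eqref{Ddelta} and $\delta=V(Z+2\mu)$, we find that
\begin{equation}
DZ=-(5q+2u+1+V)Z+6qY+2\mu\eta. \label{DZ}
\end{equation}
Finally, we apply $D$ to \eqref{integral}, which gives
\[
\oint(Z\,D\delta+\delta\,DZ+u\delta Z)\,dt=0 .
\]
We substitute \eqref{Ddelta}, \eqref{DZ} and $4u\mu=2q\delta-2uZ$,
and we use \eqref{integral} once more. The result is
\begin{equation}
2\oint\delta\mu\eta\,dt=\oint\Big((3q-3+V)\,\delta Z+6uZ^2-6uYZ
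-6q\delta Y\Big)\,dt. \label{eta}
\end{equation}

\smallskip
\noindent\emph{Step 2: $Z$ and $\eta$ vanish for small $c$.} By
\eqref{Ychi} and \eqref{orders}, the oscillations of $Y$ and $\chi$
in $r$ are $O(c^2\|Z\|)$. The third equation in \eqref{Ychi} gives
$\oint VZ\,dt=0$. Therefore,
\[
\oint uY\,dt=\oint(q-1)VZ\,dt=O(c^4\|Z\|),
\]
and hence $\|Y\|=O(c^2\|Z\|)$. Since $Z=O(c^2)$, the right hand side
of \eqref{eta} is $O(c^4\|Z\|)$.

Set $\sigma(c)=\exp\chi(0,c)-1$. Since $\eta=(1+V)(\exp\chi-1)$, we
have
\begin{equation}
\eta=(1+V)\,\sigma+O(c^2\|Z\|). \label{sigma}
\end{equation}
Moreover,
\[
\oint\delta\mu(1+V)\,dt=2c^2\oint e\,b^2\,dt+O(c^4),
\]
and the coefficient of $c^2$ is positive. Equation \eqref{eta} now
implies that $\sigma=O(c^2\|Z\|)$, and so $\|\eta\|=O(c^2\|Z\|)$.

With these estimates, equation \eqref{DZ} becomes
$DZ=-6Z+O(c^2\|Z\|)$. Therefore, for some constant $C$ and all small
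$c$,
\[
c^6\|Z\|(c)\le C\int_0^c s^7\,\|Z\|(s)\,ds .
\]
By Gronwall's lemma, $Z=0$ for small $c$. It follows that $\eta=0$ as
well.

\smallskip
\noindent\emph{Step 3: integration.} Suppose that $P>0$ and
$Z=\eta=0$ for $c<c_1$. Then $q=1+V$, and \eqref{DV} gives
\[
DV=V(1+V)(2+V),\qquad D\tau=V(1+V)\,\tau .
\]
Hence the two positive periodic functions
\[
\nu=\frac{\tau}{2+V},\qquad a^2=\frac{c^2(1+V)^2}{V(2+V)}
\]
do not depend on $c$. Since
\[
P=\frac{\tau}{1+V}=\nu\left(1+\frac1{1+V}\right),\qquad
\frac{1}{(1+V)^2}=1-\frac{c^2}{a^2},
\]
formula \eqref{Pranders} holds for $c<c_1$. In particular, $P>\nu$
there.

\smallskip
\noindent\emph{Step 4: continuation.} Let $c_1>0$ be the largest
number for which the assumptions of Step 3 hold, and suppose that
$c_1<c_0$. By Step 3, we have $P>0$ for $c$ near $c_1$, so the
equations of Step 1 are valid there. At $c=c_1$ we have $Z=\eta=0$
and $\delta=2V\mu$. We also have $\mu=b$, because $D\mu=uZ=0$ for
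$c\le c_1$. Consequently,
\[
\oint\delta\mu(1+V)\,dt>0
\]
at $c=c_1$, and hence for $c$ near $c_1$.

For such $c$, equations \eqref{Ychi} give $\|Y\|=O(\|Z\|)$ and
$\eta=(1+V)\sigma+O(\|Z\|)$. Equation \eqref{eta} then gives
$\|\eta\|=O(\|Z\|)$, and \eqref{DZ} gives
$\|\partial Z/\partial c\|=O(\|Z\|)$. By Gronwall's lemma,
$Z=\eta=0$ near $c_1$, which contradicts the choice of $c_1$. Thus
$c_1=c_0$.

The graph of \eqref{Pranders} lies on the ellipsoid
$(p/\nu-1)^2+|\xi|^2/a^2=1$. The support function of this ellipsoid
is the stated expression for $F$.
\end{proof}

\section{Schur's lemma on closed manifolds}

According to Theorem \ref{thm:axial}, there is only one candidate for
a periodic warped Einstein metric with $K\not\equiv0$. In this
section we show that it cannot be completed to a regular Einstein
metric, and that it is nevertheless a solution of \eqref{einstein}.

\subsection{Regular metrics}

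\begin{thm} \label{thm:regular}
Let $F$ be a regular periodic warped metric of dimension $n\ge3$.
Then $F$ is Einstein if and only if $N$ is Ricci-flat and, after a
change of the coordinate $r$, the function $f$ in \eqref{warped} does
not depend on $r$. In this case $F$ is a Berwald metric and $K=0$.
\end{thm}

\begin{proof}
If $f$ does not depend on $r$, then $F$ is parallel for the
Levi-Civita connection of $dr^2+g_N$. It is therefore a Berwald
metric, with the same spray as this product metric. If $N$ is
Ricci-flat, so is $F$.

Conversely, suppose that $F$ is Einstein. By Theorem \ref{thm:axial},
$N$ is Ricci-flat. For $c<c_0$, with $c_0$ given by \eqref{c0}, let
$P_+(r,c)>P_-(r,c)$ be the two solutions of $H(r,p,c)=1$. Then $P_+$
is the generating function of $F$. The function $-P_-(-r,c)$ is the
generating function of the pull-back of $F$ by $r\mapsto-r$, which is
also Einstein. Choose $r_*$ such that $c_*(r_*)=c_0$. By strict
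convexity, $P_+(r_*,c)$ and $P_-(r_*,c)$ have the same limit as
$c\to c_0$.

If $K$ is not identically zero, Theorem \ref{thm:axial} applies to
both generating functions. By \eqref{Pranders}, the limit of
$P_+(r_*,c)$ is positive and the limit of $P_-(r_*,c)$ is negative.
This is a contradiction, and hence $K=0$.

We now integrate \eqref{main} over a period, and we obtain
\[
\oint\left(\lambda^2+(m-1)\mu^2\right)dt=0,\qquad c<c_0 .
\]
Hence $\rho$ and $w$ do not depend on $r$. Since
$D\log\tau=c^2/\rho^2$ and $P=\tau(1-c^2/w^2)$, both solutions have
separated variables,
\[
P_\pm(r,c)=\tau_\pm(r)\,Q_\pm(c),\qquad \tau_\pm>0 .
\]
The derivative of $P_+(r_*,c)$ tends to $-\infty$ as $c\to c_0$. The
same is then true for every $r$, and so $c_*(r)=c_0$ for all $r$.

Near its point with $c=c_0$, the curve $H(r,p,c)=1$ is a graph $c=c(p)$,
whose second derivative at that point is nonzero. As a function of
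$r$, this second derivative is proportional to $\tau_+^{-2}$, by the
formula for $P_+$. It is also proportional to $\tau_-^{-2}$, by the
formula for $P_-$. Hence $\tau_-/\tau_+$ is constant. In the
coordinate $\tilde r=\int\tau_+\,dr$, the unit covectors do not depend
on $\tilde r$, and neither does $f$.
\end{proof}

Following Yu and Zhu \cite{yu11}, a \emph{general
$(\alpha,\beta)$-metric} is a Finsler metric of the form
$F=\alpha\,\phi(\|\beta\|_\alpha^2,\beta/\alpha)$, where $\alpha$ is
a Riemannian norm and $\beta$ is a $1$-form. The form $\beta$ is
\emph{closed and conformal} if its covariant derivative is a function
times the Riemannian metric.

\begin{cor} \label{cor:ab}
Let $F$ be a regular general $(\alpha,\beta)$-metric on a closed
manifold $M$ of dimension $n\ge3$, where $\beta$ is closed, conformal
and nowhere zero. If $F$ is Einstein, then it is a Ricci-flat Berwald
metric.
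\end{cor}

\begin{proof}
By Tashiro's description of such forms \cite{tashiro65}, the
universal cover of $(M,\alpha)$ is a warped product $\setR\times N$,
with $\alpha^2=dr^2+a(r)^2g_N$ and $\beta=a(r)\,dr$. Deck
transformations preserve $\|\beta\|_\alpha=a$ and
$\beta/\|\beta\|_\alpha=dr$. Hence they act on $r$ by translations
that preserve $a$. Since $M$ is compact, one of these translations is
nontrivial. After rescaling $r$, the lift of $F$ is a regular
periodic warped metric, and Theorem \ref{thm:regular} applies.
\end{proof}

\subsection{Counterexamples in dimension five}

Next we prove the converse of part ii) of Theorem \ref{thm:axial}. By
a change of the coordinate $r$ we may take $\nu=1$, and the period is
then arbitrary.

\begin{thm} \label{thm:example}
Let $N$ be a closed Ricci-flat $4$-manifold, for example a flat torus
or a K3 surface. Let $a$ be a non-constant positive function on
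$S^1$, and consider on $S^1\times N$ the Riemannian norm given by
$\alpha^2=dr^2+a(r)^2g_N$.
\begin{itemize}
\item[i)] The function $F=\alpha+dr$ is smooth outside the zero
section. It is positive and strongly convex outside the ray spanned
by $-\partial/\partial r$, and there it satisfies
\begin{equation}
\Ric=4K F^2,\qquad K=-\frac{a''}{4a}. \label{example}
\end{equation}
\item[ii)] The function $\widetilde F=\alpha+|dr|$ is a continuous,
reversible norm on each tangent space. It is smooth and strongly
convex outside the hyperplane $dr=0$, and there it satisfies
\eqref{example}.
\end{itemize}
The function $K$ is not constant.
\end{thm}

\begin{proof}
i) The function $F$ vanishes only on the given ray. Its fundamental
tensor is $g_{ij}=F\alpha_{y^iy^j}+F_{y^i}F_{y^j}$, which is positive
definite where $F>0$.

We compute the Ricci curvature for a Ricci-flat $N$ of arbitrary
dimension $m$. Set $h=a'/a$. Consider a vector with $\alpha=1$, and
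let $s=dr$ be its first component, so that $F=1+s$. For the spray $S$
of $\alpha$ we have
\[
S(s)=h(1-s^2),\qquad
\Ric_\alpha=-mh^2-h'\left(1+(m-1)s^2\right).
\]
The projective factor in \eqref{projective} is $\Pi=h(1-s)/2$, and
\[
S(\Pi)=\tfrac12h's(1-s)-\tfrac12h^2(1-s^2).
\]
Substituting in \eqref{projective}, we obtain
\[
\Ric_F=-h'(1+s)\left(1+\frac{m-2}{2}\,s\right)-\frac m4\,h^2(1+s)^2 .
\]
For $m=4$, the right hand side equals $-(h'+h^2)(1+s)^2$. Since
$h'+h^2=a''/a$, this is \eqref{example}.

ii) On the half-space $dr>0$ we have $\widetilde F=F$. On the
half-space $dr<0$ we apply i) with $r$ replaced by $-r$, which does
not change $a''/a$.

If $K$ were constant, integrating $a''=-4Ka$ over the circle would
give $K=0$, and then $a$ would be constant.
\end{proof}

\subsection{Further discussion of Schur's lemma} \label{sec:further}

The metric in part i) of Theorem \ref{thm:example} is a Randers
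metric $\alpha+\beta$ with $\|\beta\|_\alpha=1$. For
$\|\beta\|_\alpha<1$ and $n\ge3$, an Einstein Randers metric has
constant $K$, \cite{bao04,robles03}. Theorem \ref{thm:example} shows
that this strict inequality is needed, even on a closed manifold.
Theorem \ref{thm:axial} shows that, among periodic warped metrics,
there are no other exceptions in any dimension.

The singularities of $F$ and $\widetilde F$ cannot be removed within
this class. Indeed, by Theorem \ref{thm:regular}, no regular periodic
warped Einstein metric agrees with them on a cone around
$\partial/\partial r$.

Two cases are left open. The first is that of a closed conformal
$1$-form with zeros, which leads to rotationally symmetric metrics on
the sphere. There the function $r$ is not monotone along the
geodesics with $c>0$, and the proof of Proposition
\ref{prop:compatibility} does not apply. The second is that of
regular metrics on closed manifolds that are not of warped type.

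\end{document}
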